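# The mean first passage time with a cutoff power-law distribution for arbitrary damping

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the mean first passage time (MFPT) out of an anharmonic well for Langevin dynamics whose stationary state is the power-law $\kappa$-distribution, at any fixed $\kappa>0$. The high-barrier limit is then the limit in which the barrier approaches the cutoff energy. Working with the full phase-space equation, we prove a formula whose relative error tends to zero in this limit, uniformly over all values of the friction. The rate of transition state theory is multiplied by two factors. A ratio of modified Bessel functions replaces the Kramers transmission factor, and the no-return probability of a sampled squared Bessel process replaces the Mel'nikov–Meshkov depopulation factor. The formula contains the energy-diffusion result and shows exactly when that result is valid. For a slowly ramped Josephson junction it leads to a Weibull distribution of the switching current.

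**Keywords:** Mean first passage time; Power-law distribution; Energy diffusion; Kramers turnover

## 1. Introduction

Kramers [1] calculated the lifetime of a Brownian particle in a metastable well in two separate regimes. At weak friction $\gamma$, escape is limited by diffusion in energy. At moderate and strong friction, the rate of transition state theory (TST) is multiplied by $\sqrt{1+\gamma^2/4\omega_b^2}-\gamma/2\omega_b$, where $\omega_b$ is the barrier frequency. The turnover between these regimes was described by Mel'nikov and Meshkov [2] and by Pollak, Grabert and Hänggi [3]. Finite barrier corrections followed [4, 5], and a proof of the low-temperature law at fixed friction is given in [6]. All of this work concerns the Maxwell-Boltzmann (MB) distribution.

Power-law distributions arise when the diffusion coefficient depends on the energy through the generalized fluctuation-dissipation relation (FDR) of Du [7], who also developed the corresponding TST [8]. Zhou and Du [9] obtained the MFPT for this dynamics in the energy-diffusion controlled regime, using a phase average and a harmonic approximation of the action. They later treated low-to-intermediate damping [10] by the method of Büttiker, Harris and Landauer [11], which freezes the diffusion coefficient at the barrier energy and introduces an undetermined constant. For higher damping, they applied Kramers' one-variable ansatz [10] and studied a Smoluchowski model [12]. These results cover separate ranges of the friction and come without error control. Here we obtain one asymptotically exact formula for the whole range.

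We take unit mass and a constant friction coefficient. As in [9], the MFPT $\tau(x,p)$ satisfies

$$L\tau\equiv p\,\partial_x\tau-(U'+\gamma p)\,\partial_p\tau+\partial_p(D\,\partial_p\tau)=-1, \tag{1}$$

with the generalized FDR

$$D=\gamma\beta^{-1}(1-\kappa\beta E),\qquad E=p^2/2+U(x),\qquad \beta=1/k_BT. \tag{2}$$

For $\kappa>0$ the stationary density is proportional to $(E_c-E)_+^{1/\kappa}$, with cutoff energy $E_c=1/\kappa\beta$. This is also the distribution produced by a heat bath of finite heat capacity [13].

The potential is smooth, and energies are measured from the bottom of the well. We assume that there are points $x_l<x_b<x_e$ with

$$U(x_l)=U(x_b)=E_b,\quad U'(x_l)<0,\quad U''(x_b)=-\omega_b^2<0,\quad U<E_b\ \text{on}\ (x_l,x_b)\cup(x_b,x_e]. \tag{3}$$

The shape of the well is otherwise arbitrary. The particle is absorbed when it reaches $x_e$, beyond the barrier.

Escape is possible only if $\beta E_b<1/\kappa$. At fixed $\kappa$, the high-barrier limit is therefore

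$$\varepsilon\equiv E_c-E_b\to0^+, \tag{4}$$

which we reach by lowering the temperature at fixed $U$. However small $\varepsilon$ is, $D$ falls from $\kappa\gamma\varepsilon$ to zero across the energies at which the barrier can be crossed. It therefore cannot be frozen at its barrier value. The accessible region is $V=\{x_-<x<x_e,\ E<E_c\}$, where $x_-=x_l-O(\varepsilon)$ solves $U(x_-)=E_c$.

In section 2 we derive exact identities for the MFPT and show that it is nearly constant in the well. In section 3 we calculate this constant, arrive at the main result, Eq. (40), and compare it with earlier formulae. Section 4 applies the result to a Josephson junction, and section 5 concludes. The regularity facts that we use are proved in the appendix.

## 2. The MFPT equation near the cutoff energy

Below, $C$ and $c$ denote positive constants that do not depend on $\varepsilon$ or $\gamma$, and $\varepsilon$ is sufficiently small. We put

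$$\nu=\frac1\kappa,\quad n=2\nu+2,\quad \sigma=\frac{\kappa\gamma}{2},\quad u=E_c-E,\quad R(x)=\sqrt{2(E_c-U)},\quad v=\frac pR . \tag{5}$$

Then $|v|<1$ and $2u=R^2(1-v^2)$. Also $R^2=2\varepsilon+p_0^2$, where $p_0(x)=\sqrt{2(E_b-U)}$ for $x\ge x_l$. In the variables $(x,v)$,

$$L=H+\sigma\Delta,\qquad H=Rv\,\partial_x+R'(1-v^2)\,\partial_v,\qquad \Delta=(1-v^2)\,\partial_v^2-nv\,\partial_v . \tag{6}$$

Here $H$ generates the Hamiltonian flow, so it annihilates functions of the energy.

Let $\langle g\rangle=c_\nu\int_{-1}^1g\,(1-v^2)^\nu dv$, with $\langle1\rangle=1$. Integration by parts gives

$$\langle g\Delta h\rangle=-\langle(1-v^2)g_vh_v\rangle,\qquad \langle(1-v^2)g_v\rangle=n\langle vg\rangle,\qquad \langle v^2\rangle=\frac1{n+1}. \tag{7}$$

The stationary measure is $d\mu=c_\nu(2u)^\nu dx\,dp$, so that $\int g\,d\mu=\int R^{n-1}\langle g\rangle dx$. Let $Z(x)$ be its mass to the left of $x$. The well population $Z=Z(x_b)$ tends to a positive constant. We define

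$$\bar\tau=\frac1Z\int_{x<x_b}\tau\,d\mu,\qquad N=\int_V\tau\,d\mu . \tag{8}$$

Thus $\bar\tau$ is the MFPT from the power-law distribution in the well. The one-way flux at the barrier and the TST rate are

$$J_0=\frac{c_\nu(2\varepsilon)^{n/2}}{n},\qquad k_{\rm TST}=\frac{J_0}{Z}=\frac{\varepsilon^{\nu+1}}{(\nu+1)\iint_{\rm well}(E_c-E)_+^\nu\,dx\,dp}. \tag{9}$$

Write $\mathcal E(g,h)=\sigma\int(1-v^2)g_vh_v\,d\mu$. Multiplying Eq. (1) by a test function $\psi$ and integrating over a strip $x_1<x<x_2$ gives

$$\big[R^n\langle v\psi\tau\rangle\big]_{x_1}^{x_2}=\int(\tau H\psi-\psi)\,d\mu+\mathcal E(\psi,\tau), \tag{10}$$

where both integrals are taken over the strip. There is no boundary term at $x_1=x_-$. On the whole of $V$ we also have

$$\mathcal E(\tau,\tau)=\sigma\int R^{n-1}G^2dx\le N,\qquad G(x)\equiv\langle(1-v^2)\tau_v^2\rangle^{1/2}. \tag{11}$$

Eqs. (10) and (11) are justified in the appendix.

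Introduce the weighted momentum average $M(x)=(n+1)\langle v^2\tau\rangle$. The choices $\psi=1$ and $\psi=p$ in Eq. (10) give

$$R^n\langle v\tau\rangle=-Z(x),\qquad \frac{R^{n+1}M'}{n+1}=R^nR'\big(\langle\tau\rangle-M\big)-n\sigma Z(x). \tag{12}$$

By the Cauchy-Schwarz inequality, $|\tau(x,v)-\tau(x,0)|^2\le CG^2\int_0^{|v|}(1-s^2)^{-\nu-1}ds$. Since $\nu>0$, this implies

$$|\tau-M|\le CG\,(1-v^2)^{-\nu/2},\qquad \langle|\tau-M|\rangle\le CG . \tag{13}$$

We need two lower bounds on $N$.

- Eqs. (12) and (13) give $G\ge cZ(x)R^{-n}$. We insert this in Eq. (11) on the interval $|x-x_b|<\sqrt\varepsilon$.
- Let $\chi$ be smooth, of compact support in $[0,\infty)$, and equal to 1 on $[0,1]$. Take $\psi=1-\chi(u/\varepsilon)$ on the strip $(x_-,x_b)$. Eq. (10) gives $\mathcal E(\psi,\tau)=\int\psi\,d\mu\ge c$, while $\mathcal E(\psi,\psi)\le C\sigma\varepsilon^\nu$. We apply the Cauchy-Schwarz inequality and Eq. (11).

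The two results are

$$N\ge c\,\sigma\varepsilon^{-\nu-1},\qquad N\ge c\,\sigma^{-1}\varepsilon^{-\nu}. \tag{14}$$

Next we bound the variation of $\tau$. Eqs. (12) and (13) give

$$|M'|\le C\big(|R'|G/R+\sigma Z(x)R^{-n-1}\big). \tag{15}$$

Fix $x_0\in(x_l,x_b)$. To the left of $x_0$ we have $|R'|\le C/R$ and $Z(x)\le CR^{n+1}$. To the right of $x_0$, $R$ is comparable to $|x-x_b|+\sqrt\varepsilon$, $|R'|\le C$, and the mass between $x$ and $x_b$ is at most $CR^n$. As $x\to x_e$, $\tau$ vanishes for $v>0$. The first identity in Eq. (12) then bounds $\langle|v|\tau\rangle$, so $M(x_e)\le C$.

We integrate Eq. (15) from $x_0$ inside the well and from $x_e$ outside it, and interchange the order of integration. Together with Eqs. (11) and (13), this yields

$$\int_{x<x_b}|\tau-M(x_0)|\,d\mu+\int_{x>x_b}\tau\,d\mu\le C\Big(\sqrt{N/\sigma}+\sigma\ln\frac1\varepsilon+1\Big)\le C\varepsilon^{\nu/2}N, \tag{16}$$

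where the last step uses Eq. (14). Hence $N=Z\bar\tau\,[1+O(\varepsilon^{\nu/2})]$, and

$$\frac1Z\int_{x<x_b}\Big|\frac{\tau}{\bar\tau}-1\Big|\,d\mu\le C\varepsilon^{1/(2\kappa)}\qquad\text{for all }\gamma>0. \tag{17}$$

Eq. (15) also shows that, uniformly in $\gamma$ and locally uniformly in $x$,

$$M/\bar\tau\to1\ \text{ on }(x_l,x_b),\qquad M/\bar\tau\to0\ \text{ on }(x_b,x_e]. \tag{18}$$

It remains to find the single number $\bar\tau$.

## 3. MFPT for arbitrary damping

Let $S_b=2\int_{x_l}^{x_b}p_0\,dx$ be the action of the orbit at the barrier energy. The friction enters through two parameters,

$$z=\frac{\omega_b}{\sigma}=\frac{2\omega_b}{\kappa\gamma},\qquad \delta=\frac{\sigma S_b}{\varepsilon}=\frac{\kappa\gamma S_b}{2\varepsilon}. \tag{19}$$

To obtain a limit that is uniform in $\gamma$, it suffices to consider arbitrary sequences $(\varepsilon,\gamma)$ with $\varepsilon\to0$ along which $\delta$ converges in $[0,\infty]$.

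### 3.1. The case when $\delta\to\infty$

We construct an explicit solution of the adjoint equation at a parabolic barrier and use it in Eq. (10). Test functions built from a local solution are a standard device in the MB case (see, for example, [6]). The local solution needed here is not an error function.

Near $x_b$, the function $\xi={\rm sgn}(x-x_b)\,p_0$ is smooth, and $\omega(x)\equiv\xi'=\omega_b+O(|x-x_b|)$. With $r=\xi/R$ we have $1-r^2=2\varepsilon/R^2$, and exactly

$$H=\omega(x)\big[v(1-r^2)\,\partial_r+r(1-v^2)\,\partial_v\big]. \tag{20}$$

Define

$$F(y)=\sum_{k\ge0}\frac{y^k}{k!\,(\nu+1)_k},\qquad y(r,v)=\frac{z^2}{4}(1-r^2)(1-v^2),\qquad \Lambda=\langle e^{zv}\rangle,$$

where $(\nu+1)_k$ is the rising factorial. The test function is

$$\varphi(r,v)=\frac{c_\nu}{\Lambda}\int_r^1(1-s^2)^\nu e^{zvs}F\big(y(s,v)\big)\,ds. \tag{21}$$

This form is suggested by the case of integer $n$. There $\Delta$ is the Laplacian on a sphere, as in kinetic Brownian motion [14], and $\varphi$ is the weight of a spherical cap under an exponentially tilted density. The following verification holds for every real $\nu>0$.

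The series satisfies $yF''+(\nu+1)F'=F$. Hence

$$\partial_r\big[(1-r^2)^{\nu+1}F'\big]=-2r(1-r^2)^\nu F, \tag{22}$$

and the same identity holds with $v$ in place of $r$. It follows that

$$\varphi_v=\frac{zc_\nu}{2\Lambda}(1-r^2)^{\nu+1}e^{zvr}F'\ \ge0. \tag{23}$$

Indeed, both sides vanish at $r=1$, and both have the $r$-derivative

$$\frac{c_\nu}{\Lambda}(1-r^2)^\nu e^{zvr}\Big[\frac{z^2}2v(1-r^2)F'-zrF\Big].$$

Applying the $v$-version of Eq. (22) to Eq. (23) gives

$$\Delta\varphi=\frac{zc_\nu}{2\Lambda}(1-r^2)^{\nu+1}e^{zvr}\big[zr(1-v^2)F'-2vF\big]=z\big[r(1-v^2)\varphi_v+v(1-r^2)\varphi_r\big]. \tag{24}$$

By Eq. (20), this says that $H\varphi=(\omega/\omega_b)\,\sigma\Delta\varphi$.

Eq. (23) shows that $\varphi(-1,v)$ is constant, and at $v=1$ its value is 1. Therefore $0\le\varphi\le1$ and $\varphi(-r,-v)=1-\varphi(r,v)$.

Averaging Eq. (24) over $v$ gives $(1-r^2)\partial_r\langle v\varphi\rangle+nr\langle v\varphi\rangle=0$. Thus $\langle v\varphi\rangle$ is a multiple of $(1-r^2)^{n/2}$. Letting $r\to1$ in Eq. (21) identifies the multiple as $c_\nu\langle ve^{zv}\rangle/(n\Lambda)$. Poisson's integral gives $\Lambda\propto z^{-\nu-1/2}I_{\nu+1/2}(z)$, where $I$ is the modified Bessel function. The flux carried by $\varphi$ is therefore

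$$J\equiv R^n\langle v\varphi\rangle=J_0\,\Theta_\kappa(z),\qquad \Theta_\kappa(z)=\frac{\langle ve^{zv}\rangle}{\langle e^{zv}\rangle}=\frac{I_{1/\kappa+3/2}(z)}{I_{1/\kappa+1/2}(z)}. \tag{25}$$

In particular, $J$ is comparable to $\varepsilon^{n/2}\min(1,z)$.

We now relate $J$ to the MFPT. Fix a small $\eta>0$, and let $C_\eta$ denote constants that may depend on it. By Eq. (11), we can choose $x_1<x_b<x_2$ with

$$\eta\le|x_i-x_b|\le2\eta,\qquad G(x_i)\le C_\eta\sqrt{N/\sigma}.$$

With $\psi=\varphi$, Eq. (10) becomes

$$\big[R^n\langle v\varphi\tau\rangle\big]_{x_1}^{x_2}=-\int\varphi\,d\mu+\sigma\int\Big(1-\frac{\omega}{\omega_b}\Big)(1-v^2)\varphi_v\tau_v\,d\mu . \tag{26}$$

To bound the right-hand side, multiply the equation for $\varphi$ by $\varphi$ and integrate over the strip:

$$\sigma\int\frac{\omega}{\omega_b}(1-v^2)\varphi_v^2\,d\mu=-\frac12\big[R^n\langle v\varphi^2\rangle\big]_{x_1}^{x_2}\le J.$$

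The inequality holds because $\langle v\varphi^2\rangle=(2/n)\langle(1-v^2)\varphi\varphi_v\rangle$ lies between 0 and $2\langle v\varphi\rangle$. By Eq. (11), the right-hand side of Eq. (26) is thus at most $C\eta(1+\sqrt{JN})$ in absolute value.

For the left-hand side, put $\varphi_0=\varphi(r,0)$ and $g=v(\varphi-\varphi_0)$. Then $g\ge0$ and $R^n\langle g\rangle=J$, so Eq. (12) gives

$$R^n\langle v\varphi\tau\rangle=-\varphi_0Z(x)+JM+R^n\langle g\,(\tau-M)\rangle . \tag{27}$$

Let $\vartheta=[\varepsilon(1+z)]^{n/2}$. Since $\varepsilon z=\omega_bS_b/\delta$, we have $\vartheta\to0$. We use the elementary bounds

$$F'\le F\le e^{2\sqrt y},\qquad zvr+2\sqrt y\le z,\qquad \Lambda\ge c\,e^z(1+z)^{-n/2}.$$

They give $\varphi\le C_\eta\vartheta$ at $x_2$, $1-\varphi\le C_\eta\vartheta$ at $x_1$, and $\varphi_v\le C_\eta z\vartheta$ at both points. Hence $g\le C_\eta J(1+z)^{\nu+1}$ at both points.

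Split the last average in Eq. (27) at $1-v^2=(1+z)^{-1}$. Where $1-v^2$ is larger, use $R^n\langle g\rangle=J$. Where it is smaller, use the pointwise bound on $g$. With Eq. (13), we obtain

$$\big|R^n\langle g\,(\tau-M)\rangle\big|\le C_\eta\,GJ(1+z)^{\nu/2}\le C_\eta\sqrt{\vartheta JN}.$$

Collecting these estimates, and using Eq. (18) and $Z(x_1)=Z-O(\eta)$, we find

$$\big|J\bar\tau\,[1+o(1)]-Z\big|\le[C\eta+o(1)]\big(1+\sqrt{J\bar\tau}\big).$$

This shows first that $J\bar\tau$ is bounded. Since $\eta$ is arbitrary, it then gives

$$\bar\tau\,k_{\rm TST}\,\Theta_\kappa(z)\to1\qquad(\delta\to\infty). \tag{28}$$

No upper bound on $\gamma$ was needed.

### 3.2. The case when $\delta$ remains bounded

Suppose that $\delta\to\delta_*\in[0,\infty)$. We use the scaled energy $w=u/\varepsilon$, so that $w<1$ means $E>E_b$. Let $f_\pm(x,w)$ be the values of $\tau/\bar\tau$ on the two branches $\pm p>0$. On each branch,

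$$d\mu=(\nu+1)J_0\,w^\nu\,dw\,dx/|p|,\qquad p^2=2(E_b-U)+2\varepsilon(1-w).$$

The quantity to be calculated is

$$K=\big[2(\nu+1)\,\delta\,k_{\rm TST}\,\bar\tau\big]^{-1}. \tag{29}$$

It is bounded by Eq. (14). Eqs. (11) and (13) therefore give

$$\sum_\pm\iint|p|\,w^{\nu+1}(\partial_wf_\pm)^2\,dw\,dx\le C,\qquad \Big|f_\pm-\frac M{\bar\tau}\Big|\le h(x)\,w^{-\nu/2},\qquad \int h^2R\,dx\le C, \tag{30}$$

with $h=CGR^\nu\varepsilon^{-\nu/2}/\bar\tau$.

We pass to a subsequence along which $K\to K_*$, and $f_\pm$, $\partial_wf_\pm$ and $h$ converge weakly on bounded sets away from $x=x_l,x_b$. The bounds (30) persist in the limit, with $|p|$ and $R$ replaced by $p_0$, and $M/\bar\tau$ replaced by its limit (18).

Let $\psi(w)$ be smooth and of compact support in $[0,\infty)$. Put $m_\pm(x)=\int\psi f_\pm w^\nu dw$, where the integral covers the values of $w$ accessible at $x$. Before taking the limit, Eq. (10) reads

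$$\big[m_+-m_-\big]_{x_1}^{x_2}=\frac{2\delta}{S_b}\sum_\pm\int_{x_1}^{x_2}\!\!\int|p|\,w^{\nu+1}\psi'\,\partial_wf_\pm\,dw\,dx+O(\delta\varepsilon^\nu). \tag{31}$$

The error term is $-(2\delta K/Z)\int\psi\,d\mu$.

If $p\ne0$ on the support of $\psi$ throughout the strip, Eq. (31) holds for each branch separately. For small $\varepsilon$, this applies on compact intervals in $(x_l,x_b)\cup(x_b,x_e]$. It also applies across $x_b$ if $\psi$ is supported in $[0,1)$.

In all these cases, Eq. (30) bounds the right-hand side by $C_\psi\,\delta\,(|x_2-x_1|^{1/2}+\varepsilon^\nu)$. Hence the moments converge pointwise away from $x_l$ and $x_b$, and the limits obey four conditions:

(a) $f_+=f_-$ at $x_l$, because $m_+-m_-$ vanishes at $x_-$.

(b) $f_+=f_-$ for $w>1$ as $x\uparrow x_b$, because no state with $w>1$ exists at $x_b$.

(c) $f_+$ is continuous across $x_b$ for $w<1$.

(d) $f_+=0$ at $x_e$, by the absorbing condition.

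Now parametrize the orbit at the barrier energy by its action, $ds=p_0|dx|/S_b$. The orbit leaves the barrier towards the well at $s=0$, returns at $s=1$, and continues to $x_e$ at $s=s_e$. By (a), the two limit branches in the well join into one function $f(s,w)$. For $s>1$ we set $f=f_+$.

On each of $(0,1)$ and $(1,s_e)$, Eq. (31) becomes

$$\frac d{ds}\int\psi f\,w^\nu dw=2\delta_*\int w^{\nu+1}\psi'\,\partial_wf\,dw, \tag{32}$$

which is the weak form of $\partial_sf+\delta_*(2w\,\partial_w^2+n\,\partial_w)f=0$.

The Lions-Magenes lemma [15] states that a function which is square integrable in $s$ with values in an energy space, and whose $s$-derivative is square integrable with values in the dual space, is continuous with values in the intermediate $L^2$ space. By Eqs. (30) and (32), it applies to $(1+w)^{-1-\nu/2}f$, with energy norm squared $\int(g^2+wg'^2)w^\nu dw$. So $f$ is continuous on $[0,1]$, and separately on $[1,s_e]$, with values in $L^2\big(w^\nu(1+w)^{-\nu-2}dw\big)$. In particular, its boundary values have no part concentrated at $w=1$.

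Finally, take $\psi=\chi$ from section 2 on the strip $(x_-,x_b)$. By Eq. (12), the left-hand side of Eq. (31) equals $-2\delta K$. Divide by $2\delta$ and pass to the limit. Short intervals at the two ends contribute uniformly little by Eq. (30), so

$$K_*=-\int_0^1ds\int w^{\nu+1}\chi'\,\partial_wf\,dw . \tag{33}$$

There are two possibilities.

**(I). $\delta_*=0$.** By Eq. (32), $f$ is independent of $s$ on each interval. Conditions (c) and (d) give $f=0$ for $w<1$. In the well, Eq. (30) shows that $f$ is continuous at $w=1$ and tends to 1 at infinity. Eq. (33) holds for every admissible $\chi$, so $w^{\nu+1}f'=K_*$ for $w>1$. Therefore

$$f=1-w^{-\nu}\quad(w>1),\qquad K_*=\nu . \tag{34}$$

**(II). $\delta_*>0$.** The operator $2w\,\partial_w^2+n\,\partial_w$ generates the squared Bessel process of dimension $n$. Its transition density [16] is

$$Q_t(w,w')=\frac1{2t}\Big(\frac{w'}w\Big)^{\nu/2}e^{-(w+w')/2t}\,I_\nu\Big(\frac{\sqrt{ww'}}t\Big)\le\frac{w'^{\,\nu}}{(2t)^{\nu+1}\Gamma(\nu+1)} . \tag{35}$$

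The bound follows from $I_\nu(y)\le(y/2)^\nu e^y/\Gamma(\nu+1)$. The operator $Q_t$ is symmetric and nonnegative in $L^2(w^\nu dw)$.

Let $w_0,w_1,\dots$ be the Markov chain with transition density $Q_\delta$, and define

$$q(w)={\rm Prob}\big(w_k>1\text{ for all }k\ge1\,\big|\,w_0=w\big),\qquad A_\kappa(\delta)=(\nu+1)\int_0^1q(w)\,w^\nu dw . \tag{36}$$

For the rest of this case we take $\delta=\delta_*$.

The function $Q_{\delta(s-s_1)}\psi$ is smooth and decays exponentially in $w$, so it may be used as a test function in Eq. (32). This gives $f(s_1)=Q_{\delta(s_2-s_1)}f(s_2)$ for $s_1<s_2$ in either interval. By (d), $f=0$ on $(1,s_e)$. By (b) and (c), the value reached as $s\uparrow1$ is then $f(1)=f(0)\mathbf 1_{w>1}$. Hence

$$f(0)=Q_\delta\big[f(0)\mathbf 1_{w>1}\big].$$

We also have $f(0)=Q_{\delta s}f(s)$ for $0<s<1$. Choosing an $s$ at which the limit of $h$ is finite, Eqs. (30) and (35) show that $f(0,w)$ is bounded and tends to 1 as $w\to\infty$.

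Iterating the last displayed equation shows that $f(0,w)$ is the expectation of $f(0,w_k)$ on the event $w_1,\dots,w_k>1$. By Eq. (35), $w_k\to\infty$ in probability. Thus $f(0,w)=q(w)$, and Eqs. (32) and (33) give

$$K_*=\frac1{2\delta_*}\int\chi\,[f(0)-f(1)]\,w^\nu dw=\frac{A_\kappa(\delta_*)}{2(\nu+1)\delta_*}. \tag{37}$$

In both (I) and (II), the value of $K_*$ does not depend on the subsequence, so the whole sequence $K$ converges.

### 3.3. The turnover formula

We first give a convergent series for $A_\kappa$. Let $\mathcal K=\sum_{k\ge1}Q_{k\delta}$, restricted to $[0,1]$, and use the scalar product $(g,h)=(\nu+1)\int_0^1gh\,w^\nu dw$. By Eq. (35), $\mathcal K$ is continuous in $\delta$ and satisfies

$$0\le\mathcal K\le a,\qquad a=\frac{\zeta(1+\nu)}{\Gamma(2+\nu)\,(2\delta)^{1+\nu}},$$

where $\zeta$ is the Riemann zeta function.

The same bound shows that the chain visits $[0,1]$ only finitely often. Decomposing according to the last visit, as in the theory of random-walk capacity [17], gives $q+\mathcal Kq=1$ on $[0,1]$. Consequently

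$$A_\kappa(\delta)=\big(1,(1+\mathcal K)^{-1}1\big)=\sum_{j\ge0}\frac{\big(1,(a-\mathcal K)^j1\big)}{(1+a)^{j+1}} . \tag{38}$$

The terms are nonnegative, and the series converges geometrically for every $\delta>0$. So $A_\kappa$ is continuous and $(1+a)^{-1}\le A_\kappa\le1$. Its limiting forms are

$$1-A_\kappa(\delta)=a\,[1+O(1/\delta)]\quad(\delta\to\infty),\qquad A_\kappa(\delta)\sim2\nu(\nu+1)\,\delta\quad(\delta\to0). \tag{39}$$

The first holds because, for $w,w'\le1$, the bound in Eq. (35) is attained up to a factor $1+O(1/t)$. For the second, take any sequence $\delta_j\to0$. By Eq. (37), we can choose $\varepsilon_j<1/j$ such that $K$, evaluated at $(\varepsilon_j,\delta_j)$, is within $1/j$ of $A_\kappa(\delta_j)/[2(\nu+1)\delta_j]$. Along this sequence $K\to\nu$, by Eq. (34).

If $\delta\to\infty$, then $A_\kappa\to1$. If $\delta$ is bounded, then $z\to\infty$ and $\Theta_\kappa\to1$. Eqs. (28), (34), (37) and (39) therefore prove the main result of this paper: *for every fixed $\kappa>0$ and every potential satisfying Eq. (3),*

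$$\boxed{\ \frac1{\bar\tau}=k_{\rm TST}\;\frac{I_{1/\kappa+3/2}\big(2\omega_b/\kappa\gamma\big)}{I_{1/\kappa+1/2}\big(2\omega_b/\kappa\gamma\big)}\;A_\kappa\Big(\frac{\kappa\gamma S_b}{2\varepsilon}\Big)\,[1+o(1)]\ } \tag{40}$$

*as $\varepsilon\to0$, uniformly in $0<\gamma<\infty$.*

By Eq. (17), the same formula holds for any initial distribution in the well whose density relative to the stationary one is uniformly bounded. We now compare it with earlier results.

**(I). Low damping.** For $\delta\to0$, Eq. (40) becomes

$$\frac1{\bar\tau}\sim\frac{\gamma S_b\,\varepsilon^{1/\kappa}}{\iint_{\rm well}(E_c-E)_+^{1/\kappa}\,dx\,dp}. \tag{41}$$

If the action and the population are evaluated harmonically, this is $(1+\kappa)\gamma\beta E_b(1-\kappa\beta E_b)^{1/\kappa}$. That expression is the $\varepsilon\to0$ form of the inverse MFPT in Eq. (29) of [9].

Eq. (40) shows that the energy-diffusion regime is $\kappa\gamma S_b\ll\varepsilon$. At any fixed friction, however weak, the MFPT eventually grows as $\varepsilon^{-1-1/\kappa}$ rather than $\varepsilon^{-1/\kappa}$. The energy-diffusion formula then underestimates it by a diverging factor.

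**(II). The turnover.** By Eq. (39), $1-A_\kappa$ decays as $\delta^{-1-1/\kappa}$, whereas the Mel'nikov–Meshkov factor approaches 1 exponentially [2]. No choice of an effective temperature makes the two agree.

Their Gaussian kernel is recovered as $\kappa\to0$ with $\ell=2\nu^2\delta=\gamma\beta S_b/(1-\kappa\beta E_b)$ held fixed. The steps of $\nu(w_k-1)$ then become Gaussian, with mean $\ell$ and variance $2\ell$.

**(III). Intermediate and high damping.** Eq. (25) gives

$$\Theta_\kappa\simeq1-\frac{(1+\kappa)\gamma}{2\omega_b}\quad(\gamma\to0),\qquad \Theta_\kappa\sim\frac{\omega_b}{(1+3\kappa/2)\,\gamma}\quad(\gamma\to\infty). \tag{42}$$

The two effective frictions differ, so $\Theta_\kappa$ is not the Kramers factor with a rescaled $\gamma$. As $\kappa\to0$, the weight $(1-v^2)^\nu e^{zv}$ concentrates at the positive root of $v^2+\gamma v/\omega_b=1$, and $\Theta_\kappa$ tends to the Kramers factor.

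The Smoluchowski model of [12] gives a rate proportional to $\varepsilon^{1/2+1/\kappa}$. Eq. (40) gives $\varepsilon^{1+1/\kappa}$, so that model is not the strong-friction limit of Eq. (1).

## 4. Josephson junction near the threshold current

In the resistively and capacitively shunted model, the phase $x$ of a junction moves with friction $\gamma=1/R_JC_J$ in the potential

$$U=-\omega_j^2(\alpha x+\cos x)+{\rm const}.$$

Here $R_J$ and $C_J$ are the resistance and capacitance, $\omega_j$ is the plasma frequency, and $\alpha$ is the bias current divided by the critical current. As in [9], we assume the generalized FDR, with energy measured from the bottom of the well. We identify switching with the first arrival at the next minimum. The barrier parameters are

$$E_b=2\omega_j^2\big(\sqrt{1-\alpha^2}-\alpha\arccos\alpha\big),\qquad \omega_b=\omega_j(1-\alpha^2)^{1/4}. \tag{43}$$

If $2\kappa\beta\omega_j^2>1$, there is a threshold $\alpha_c\in(0,1)$ at which $E_b=E_c$. No escape occurs below it. Just above it,

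$$\varepsilon\sim b\,(\alpha-\alpha_c),\qquad b=2\omega_j^2\arccos\alpha_c .$$

The potential now varies with $\varepsilon$, but it converges smoothly to one satisfying Eq. (3). The constants in sections 2 and 3 remain uniform and $p_0$ converges, so the proof of Eq. (40) applies unchanged. At fixed friction it gives

$$\frac1{\bar\tau}\sim B\,(\alpha-\alpha_c)^{\nu+1},\qquad B=\frac{b^{\nu+1}\,\Theta_\kappa(z)}{(\nu+1)\iint_{\rm well}(E_b-E)_+^\nu\,dx\,dp}\bigg|_{\alpha=\alpha_c}. \tag{44}$$

For a current ramped at the rate $\dot\alpha$, we adopt the usual quasi-static relation [9, 18] for the survival probability,

$$P(\alpha)=\exp\Big[-\int_{\alpha_c}^\alpha\frac{d\alpha'}{\dot\alpha\,\bar\tau(\alpha')}\Big].$$

Under this relation, Eq. (44) yields

$$\lim_{\dot\alpha\to0}P(\alpha_c+\alpha_wy)=\exp\big(-y^{2+1/\kappa}\big),\qquad \alpha_w=\Big[\frac{(2+1/\kappa)\,\dot\alpha}{B}\Big]^{\kappa/(1+2\kappa)} . \tag{45}$$

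The switching current thus has a Weibull distribution with shape parameter $2+1/\kappa$. If the friction is also reduced, so that $\delta\to0$ on the scale of the switching distribution, Eq. (41) applies and the shape parameter is $1+1/\kappa$. An analysis of the regime (45) with the energy-diffusion formula would therefore return $\kappa/(1+\kappa)$ in place of $\kappa$.

## 5. Conclusion

We have derived the MFPT for the cutoff power-law distribution directly from the phase-space equation. Eq. (40) is asymptotically exact as the barrier approaches the cutoff, for a general anharmonic well and uniformly in the friction. It contains no adjustable constant, and it includes the energy-diffusion result as its weak-friction limit.

At fixed $\kappa>0$, both factors of the classical turnover theory change. The transmission factor becomes a ratio of Bessel functions, and the depopulation factor approaches unity algebraically.

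The result concerns constant friction and fixed $\kappa>0$. It does not cover the heavy-tailed case $\kappa<0$, and we have not estimated how fast the relative error in Eq. (40) tends to zero.

## Appendix

Here $\varepsilon$ and $\gamma$ are fixed, and constants may depend on them. The operator $L$ generates the Itô diffusion

$$dx=p\,dt,\qquad dp=-(U'+n\sigma p)\,dt+2\sqrt{\sigma u}\,dW. \tag{A.1}$$

Direct calculation gives

$$Lu=\sigma(np^2-2u),\qquad Lu^{-\nu}=2\sigma\nu\,u^{-\nu}. \tag{A.2}$$

Thus $e^{-2\sigma\nu t}u^{-\nu}$ is a nonnegative local martingale, and the cutoff $u=0$ is never reached.

We next show that $\tau$ is bounded. For a constant $\lambda>0$,

$$L(u-\lambda pU')=(n\sigma-\lambda U'')p^2+\lambda n\sigma\,pU'+\lambda U'^2-2\sigma u. \tag{A.3}$$

For small $\lambda$, the quadratic form in $(p,U')$ is positive definite. Every point with $p=U'=0$ has $u\ge\varepsilon$. So the right-hand side has a positive lower bound on $\{u\le u_0\}$ if $u_0$ is small. By Dynkin's formula, the mean time to be absorbed or to reach $\{u\ge u_0\}$ is bounded.

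From each point of the compact set $\{u\ge u_0,\ x\le x_e\}$, a smooth path with $|\dot x|<R(x)$ leads past $x_e$. The support theorem [19] states that the diffusion stays close to any such controlled path with positive probability. By compactness, the probability of absorption within a fixed time is bounded below on this set. The strong Markov property now gives $\sup\tau<\infty$.

The vector fields $\partial_p$ and $[\partial_p,p\,\partial_x]=\partial_x$ span the plane, and $D>0$ in $V$. By Hörmander's theorem [20], $\tau$ is a smooth solution of Eq. (1) in $V$. A particle starting close to $(x_e,p)$ with $p>0$ is absorbed within a short time with probability close to 1. Since $\tau$ is bounded, it tends to zero at such points.

It remains to justify the integrations by parts at $u=0$. Take $0\le\chi\le1$ as in section 2, and let $\chi_\rho=1-\chi(u/\rho)$. Then $H\chi_\rho=0$, and as $\rho\to0$,

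$$\int|\Delta\chi_\rho|\,d\mu+\mathcal E(\chi_\rho,\chi_\rho)=O(\rho^\nu). \tag{A.4}$$

Multiply the identity $L\tau^2=-2\tau+2\sigma(1-v^2)\tau_v^2$ by $\chi_\rho$, integrate over $x<x_2$, and move $\Delta$ onto $\chi_\rho$. Letting $\rho\to0$ gives

$$\sigma\int_{x<x_2}(1-v^2)\tau_v^2\,d\mu=\int_{x<x_2}\tau\,d\mu+\frac12R^n\langle v\tau^2\rangle\Big|_{x_2}. \tag{A.5}$$

As $x_2\to x_e$, the part of the last term with $v>0$ tends to zero, and the rest is nonpositive. This proves Eq. (11).

Finally, let $\psi$ be smooth and bounded on the strip, with $H\psi$ bounded and $\mathcal E(\psi,\psi)<\infty$. All the test functions used above have these properties. Eq. (10) holds for $\psi\chi_\rho$ by ordinary integration by parts. The term containing the derivative of $\chi_\rho$ is at most $\sup|\psi|\,[\mathcal E(\chi_\rho,\chi_\rho)\,\mathcal E(\tau,\tau)]^{1/2}$, which tends to zero. This proves Eq. (10).
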